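\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\eps}{\varepsilon}
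\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\ld}{LD}
\DeclareMathOperator{\mld}{MLD}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A Sharp Converse to Young's Theorem]{Maximal Large Deviations and a Sharp Converse to Young's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an SRB measure on a partially hyperbolic set with positive centre-unstable exponents, we prove a converse to Young's theorem with no loss in the exponents. Correlations of order $n^{-\beta}$ yield a Young tower with tails $n^{-(\beta+1)}$, stretched exponential correlations yield tails with the same stretching exponent, and exponential correlations yield exponential tails. Maximal large deviations decay at the same rate as correlations. This sharpens a theorem of Alves, Matias and Melbourne, and it applies also to local diffeomorphisms. In addition, we find the optimal stretching exponent in their abstract maximal large deviation theorem.
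\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon M\to M$ preserve an ergodic probability measure $\mu$, and write $S_n\varphi=\sum_{j=0}^{n-1}\varphi\circ f^j$. The speed of convergence in the ergodic theorem is measured by the \emph{large deviations} and the \emph{maximal large deviations},
\begin{align*}
\ld(\varphi,\eps,n)&=\mu\Big(\Big|\frac1nS_n\varphi-\int\varphi\,d\mu\Big|>\eps\Big),\\
\mld(\varphi,\eps,n)&=\mu\Big(\sup_{k\ge n}\Big|\frac1kS_k\varphi-\int\varphi\,d\mu\Big|>\eps\Big).
\end{align*}
The speed of mixing is measured by the \emph{correlation function}
\[
\rho_{\varphi,\psi}(n)=\Big|\int\varphi\,(\psi\circ f^n)\,d\mu-\int\varphi\,d\mu\int\psi\,d\mu\Big|.
\]
For smooth systems, these quantities are usually estimated from the return time tails of a Young tower \cite{Y98,Y99}. Here we go in the opposite direction, and recover the tails from the correlations.\footnote{We write $a_n\lesssim b_n$ if $a_n\le Cb_n$ for all large $n$. The letters $C,c$ denote positive constants that may change from line to line.}

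\subsection*{Nonuniformly expanding maps}

Consider a $C^{1+\eta}$ local diffeomorphism with an expanding absolutely continuous invariant measure, and correlations of H\"older observables against bounded ones. The following is known.
\begin{itemize}
\item[(1)] A mixing tower with tails $n^{-(\beta+1)}$ gives correlations $n^{-\beta}$. Tails $e^{-\tau n^\omega}$, $0<\omega\le1$, give correlations $e^{-\tau'n^\omega}$. See \cite{Y99,KKM19}.
\item[(2)] Alves, Freitas, Luzzatto and Vaienti \cite{AFLV11} proved that correlations $n^{-\beta}$ give a tower with tails $n^{-(\beta-1)}$. Bunimovich and Su \cite{BS23} used MLD to reach $n^{-\beta}$.
\item[(3)] Correlations $e^{-\tau n^\omega}$ give LD, and under a condition on the density also a tower, with stretching exponent $\omega/(2+\omega)$ \cite{AFLV11}. Aimino and Freitas \cite{AF19} raised the exponent for LD to $\omega/(1+\omega)$.
\end{itemize}
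Neither (2) nor (3) matches (1). Exponential tails were obtained in \cite{AFLV11} only from decay against $L^1$ observables. Whether exponential decay against bounded observables suffices was left open there; see also \cite{NT19}.

\subsection*{Partially hyperbolic diffeomorphisms}

Alves, Matias and Melbourne \cite{AMM26} treated partially hyperbolic sets with contracting directions, building on \cite{AM24,DMN20}. Their test functions $\psi$ are bounded and constant on local stable leaves. Our main result, Theorem~\ref{thm:young}, gives the following improvement under the same hypotheses.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
correlations & tails in \cite{AMM26} & tails in Theorem~\ref{thm:young}\\ \hline
$n^{-\beta}$ & $n^{-\beta}$ & $n^{-(\beta+1)}$\\
$\exp(-\tau n^\omega)$, $\omega<1$ & $\exp(-\tau'n^{\omega/2})$ & $\exp(-\tau'n^{\omega})$\\
$\exp(-\tau n)$ & $\exp(-\tau'n^{1/2})$ & $\exp(-\tau'n)$
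\end{tabular}
\end{center}

The last column implies the first, up to the value of $\tau$, so the exponents are optimal. Corollary~\ref{cor:local} closes the gaps in (2) and (3) in the same way. We do not treat maps with critical points or singularities.

The proof has three ingredients. The first is a tower, together with a mean zero observable $\phi$, such that $S_\ell\phi\ge\ell$ until the first return. A column of height $n$ then has order $n$ levels on which $\phi$ deviates, and this gains one power of $n$. The second is a bootstrap on this tower which raises any stretching exponent below $\omega$; it works only for $\omega<1$. The third is a multiscale argument for $\omega=1$, based on the regularity of conditional measures on stable leaves.

\subsection*{MLD for abstract systems and for towers}

The estimates in \cite{AMM26} come from an abstract MLD theorem with stretching exponent $\omega/2$. Theorem~\ref{thm:mld} raises this to $\omega/(1+\omega)$, the exponent found in \cite{AF19} for noninvertible maps, and shows that this exponent is optimal. So the last two rows of the table cannot be obtained from an abstract theorem of this kind.

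For two-sided towers with tails $e^{-\tau n^\omega}$, Theorem~\ref{thm:tower} gives MLD with exponent $\omega$, in place of $\omega/(2+2\omega)$ in \cite{AMM26}. The corresponding result for one-sided towers and $\omega<1$ is due to Cuny, Dedecker and Merlev\`ede \cite{CDM22}. For exponential tails, see \cite{MN08,RY08}.

\bigskip

Section~\ref{sec:state} contains the statements. We prove the estimate in Theorem~\ref{thm:mld} in Section~\ref{sec:MA}, and Theorem~\ref{thm:tower} in Section~\ref{sec:LD}. The tower is built in Section~\ref{sec:Young}, and Theorem~\ref{thm:young} is proved in Section~\ref{sec:DC}. Section~\ref{sec:ex} treats the sharpness of Theorem~\ref{thm:mld} and local diffeomorphisms. The standard results that we use are listed in Appendix~\ref{sec:app} as (T1)--(T3) and (P1)--(P3).

\section{Statement of the main results}\label{sec:state}

In the first result, $f$ is an invertible measure-preserving transformation of a probability space $(M,\mu)$, and $\cF_0$ is a $\sigma$-subalgebra with $f^{-1}\cF_0\subset\cF_0$.

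\begin{thmx}\label{thm:mld}
Let $\varphi\in L^\infty$ have mean zero, and let $0<\omega\le1$. Suppose that there are $C,\tau>0$ such that for all $n\ge1$,
\begin{enumerate}[\rm(i)]
\item $\rho_{\varphi,\psi}(n)\le C\|\psi\|_\infty e^{-\tau n^\omega}$ for all $\psi\in L^\infty(\cF_0)$;
\item $\|\varphi-\E(\varphi\mid f^n\cF_0)\|_1\le Ce^{-\tau n^\omega}$.
\end{enumerate}
Then there are $C',\tau'>0$ such that
\[
\mld(\varphi,\eps,n)\le C'\exp\{-\tau'(\eps^2n)^{\omega/(1+\omega)}\}\quad\text{for all $n\ge1$, $\eps>0$.}
\]
For each $\omega$, the power $\omega/(1+\omega)$ of $n$ cannot be increased.
\end{thmx}

Condition (ii) follows from the diameter condition in \cite[Theorem~A]{AMM26}.

\begin{defn}
A \emph{rate class} $\sR$ is one of the following sets of sequences.
\begin{itemize}
\item $\sP(\beta)$, for $\beta>0$: those with $r(n)\lesssim n^{-\beta}$.
\item $\sE(\omega)$, for $0<\omega\le1$: those with $r(n)\lesssim e^{-\tau n^\omega}$ for some $\tau>0$.
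\end{itemize}
\end{defn}

For a Young tower with base $Y$ and return time $R$, we write
\[
q_n=\mu_Y(R>n),\qquad \bar q_n=\sum_{k\ge n}q_k.
\]
Since $q_n$ is monotone, $\bar q\in\sP(\beta)$ if and only if $q_n\lesssim n^{-(\beta+1)}$. Also, $\bar q\in\sE(\omega)$ if and only if $q\in\sE(\omega)$.

Our geometric setting is that of \cite[Theorem~B]{AMM26}.
\begin{itemize}
\item[(PH)] $f$ is a $C^{1+\eta}$ diffeomorphism and $X$ is a compact invariant set with a dominated splitting $T_XM=E^s\oplus E^{cu}$ into nontrivial bundles, where $E^s$ is uniformly contracted. The measure $\mu$ is an ergodic SRB measure on $X$, and its Lyapunov exponents along $E^{cu}$ are positive.
\end{itemize}
Only the restriction of $f$ to a neighbourhood of $X$ is used. A \emph{stable partition} is a measurable partition $\cW$ of $X$ into subsets of stable leaves, of bounded diameter in the leaf metric, such that $f\cW(x)\subset\cW(fx)$. We denote its $\sigma$-algebra by $\cF_0$. This is the sense in which we understand ``constant on local stable leaves''.

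\begin{thmx}\label{thm:young}
Assume {\rm(PH)} and let $\sR$ be a rate class. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item There are a stable partition and $r\in\sR$ such that
\[
\rho_{\varphi,\psi}(n)\le\|\varphi\|_\Lip\|\psi\|_\infty\,r(n)
\]
for all Lipschitz $\varphi$, all $\psi\in L^\infty(\cF_0)$ and all $n\ge1$.
\item $\mu$ is mixing, and $\mld(\varphi,\eps,\cdot)\in\sR$ for all continuous $\varphi$ and all $\eps>0$.
\item $\mu$ is mixing, and $(f,\mu)$ is modelled by a two-sided Young tower with $\bar q\in\sR$.
\end{enumerate}
The tower in {\rm(c)} can be chosen aperiodic and independent of $\sR$. Conditions {\rm(b)} and {\rm(c)} remain equivalent if mixing is dropped from both.
\end{thmx}

Lipschitz observables are H\"older, so the hypothesis of \cite[Theorem~B]{AMM26} implies~(a). The last result does not require (PH).

\begin{thmx}\label{thm:tower}
Suppose that $(f,\mu)$ is modelled by a two-sided Young tower with $q\in\sE(\omega)$. Then $\mld(\varphi,\eps,\cdot)\in\sE(\omega)$ for all H\"older $\varphi$ and all $\eps>0$.
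\end{thmx}

\section{MLD via Martingale Approximations}\label{sec:MA}

\begin{proof}[Proof of Theorem~\ref{thm:mld}]
The $\sigma$-algebras $\cF_n=f^{-n}\cF_0$, $n\in\Z$, are decreasing, and (i) says that $\|\E(\varphi\mid\cF_n)\|_1\le Ce^{-\tau n^\omega}$. Define
\[
u_j=\E(\varphi\mid\cF_{-2^j})-\E(\varphi\mid\cF_{2^j}),\qquad d_0=u_0,\qquad d_j=u_j-u_{j-1}.
\]
Let $p\ge2$. By (i), (ii) and interpolation with $L^\infty$, we have $\varphi=\sum_jd_j$ in $L^p$ and $\|d_j\|_p\le C\exp(-c2^{j\omega}/p)$. All constants in this proof are independent of $p$.

The function $d_j$ is $\cF_{-2^j}$-measurable and $\E(d_j\mid\cF_{2^j})=0$. Hence, as $i$ runs through a residue class modulo $2^{j+1}$, the functions $d_j\circ f^i$ are reverse martingale differences. Martingale differences $\xi_i$ satisfy $\|\sum\xi_i\|_p^2\le(p-1)\sum\|\xi_i\|_p^2$, see \cite{Rio09}. Together with Doob's inequality, this bounds the $L^p$ norm of the largest partial sum in a class with $m$ terms by $4\sqrt{pm}\,\|d_j\|_p$. Summing over the classes by Cauchy--Schwarz, and then over $j$,
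\[
\Big\|\max_{k\le n}|S_k\varphi|\Big\|_p\le C\sqrt{pn}\sum_{j\ge0}2^{j/2}e^{-c2^{j\omega}/p}\le Cp^{\frac{1+\omega}{2\omega}}n^{\frac12}.
\]
Splitting $k\ge n$ into dyadic ranges gives $\|\sup_{k\ge n}|S_k\varphi|/k\|_p\le Cp^{(1+\omega)/(2\omega)}n^{-1/2}$. By Markov's inequality,
\[
\mld(\varphi,\eps,n)\le\big(Cp^{\frac{1+\omega}{2\omega}}(\eps^2n)^{-\frac12}\big)^p .
\]
Take $p=\tau'(\eps^2n)^{\omega/(1+\omega)}$, with $\tau'$ so small that the bracket is at most $1/e$. If this $p$ is below $2$, the estimate is trivial with $C'=e^2$. Optimality is shown in Example~\ref{ex:sharp}.
\end{proof}

\section{MLD for Young Towers}\label{sec:LD}

Theorem~\ref{thm:tower} follows from the next result with $\Psi(t)=\tau t^\omega$, since $\mld(\varphi,\eps,n)\le\sum_{k\ge n}\ld(\varphi,\eps,k)$. General weights are needed in Section~\ref{sec:stretched}. The proof adapts the classical truncation argument for independent variables \cite{N79}.

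\begin{prop}\label{prop:LD}
Let $\Psi\colon(0,\infty)\to(0,\infty)$ be nondecreasing, with $\Psi(t)/t$ nonincreasing and $\Psi(t)/\log t\to\infty$. Suppose that $(f,\mu)$ is modelled by a Young tower with $q_n\lesssim e^{-\Psi(n)}$. Then for each H\"older $\varphi$ and $\eps>0$ there is $c>0$ such that $\ld(\varphi,\eps,n)\lesssim e^{-c\Psi(n)}$.
\end{prop}

\begin{proof}
Assume that $\int\varphi\,d\mu=0$, $|\varphi|\le1$ and $\eps<1$. Call a sequence \emph{small} if it is $\lesssim e^{-c\Psi(n)}$ for some $c>0$. Exponentially decaying sequences are small, and polynomial factors preserve smallness. Also $\mu_Y(R>\eps n)$ is small, because $\Psi(\eps t)\ge\eps\Psi(t)$. We show that $\ld(\varphi,8\eps,n)$ is small.

Let $\Phi=S_R\varphi$ on $Y$. Then $|\Phi|\le R$ and $\int\Phi\,d\mu_Y=0$. If $R(F^jy)\le\eps n$ for $0\le j\le n$, and $\ell<R(y)$, then
\[
|S_n\varphi(f^\ell y)|\le3\eps n+\max_{k\le n}\Big|\sum_{j<k}(\Phi1_{\{R\le n\}})(F^jy)\Big|.
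\]
The part of the tower above a set $E\subset Y$ has measure at most $n\mu_Y(E)+\int_{\{R>n\}}R\,d\mu_Y$. So it suffices to show, uniformly in $k\le n$, that the last sum exceeds $5\eps n$ in modulus with small probability. We split it according to whether $R>L$ or $R\le L$, for a constant $L$.

Put $t=\Psi(n)/(2n)$ and $w=\exp(tR1_{\{L<R\le n\}})$. Then $0\le w-1\le tRe^{\Psi(R)/2}1_{\{R>L\}}$, and $Re^{\Psi(R)/2}$ is integrable. By (T1), $\|Pw\|_\infty\le1+C\int(w-1)\,d\mu_Y\le1+t\eps/2$ if $L$ is large. Hence $\int\prod_{j<n}w\circ F^j\,d\mu_Y\le e^{t\eps n/2}$, and
\[
\mu_Y\Big(\sum_{j<n}(R1_{\{L<R\le n\}})\circ F^j>\eps n\Big)\le e^{-\eps\Psi(n)/4}.
\]

Next let $G=\Phi1_{\{R\le L\}}$, with $L$ so large that $|\int G\,d\mu_Y|\le\eps$. By (Y2) and (Y3), for large $m$ the function $G\circ F^m$ is uniformly within $\eps$ of a bounded function $\bar G$ that is constant on cylinders of length $2m+1$. Thus
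\[
\mu_Y\Big(\Big|\sum_{j<k}G\circ F^j\Big|>4\eps n\Big)\le\mu_Y\Big(\Big|\sum_{j<k}\Big(\bar G-\int\bar G\,d\mu_Y\Big)\circ F^j\Big|>\eps n\Big).
\]
By the spectral gap of $P$, the function $\bar G-\int\bar G\,d\mu_Y$ is the sum of a bounded reverse martingale difference and the coboundary of a bounded function. The right-hand side is therefore exponentially small by Azuma's inequality.
\end{proof}

\section{Young Structures for Partially Hyperbolic Systems}\label{sec:Young}

In this section and the next we assume (PH). Let $d^s$ be the distance along stable leaves. Using an adapted metric, fix $\lambda\in(0,1)$ and a small $r_s\in(0,1)$ such that $d^s(fx,fy)\le\lambda d^s(x,y)$ and $d^s(x,y)\le2d(x,y)$ whenever $d^s(x,y)\le r_s$. Let $e^\Lambda$ be a Lipschitz constant for $f^{\pm1}$ on $X$.

\begin{thm}\label{thm:structure}
The system $(f,\mu)$ is modelled by a Young tower with $Y\subset X$ and the following properties.
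\begin{enumerate}[\rm(i)]
\item The stable discs lie in stable leaves and have $d^s$-diameter at most $r_s$. For some $\sigma>0$ and all $k\ge0$, the map $f^{-k}$ contracts the unstable discs by a factor $Ce^{-\sigma k}$.
\item There is a Lipschitz mean zero observable $\phi$ such that
\begin{equation}\label{eq:star}
S_\ell\phi(y)\ge\ell\quad\text{for all $y\in Y$ and $0\le\ell<R(y)$.}
\end{equation}
\item If $\mu$ is mixing, then the tower is aperiodic.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:tail}
If a bounded mean zero observable $\phi$ satisfies \eqref{eq:star}, then $\bar q_{2n}\le C\mld(\phi,\frac12,n)$ for all $n\ge1$.
\end{cor}

\begin{proof}
Let $K=1+\sup|\phi|$ and suppose that $R(y)=m+1>2n$. For $0\le\ell\le m/(4K)$ we have $m-\ell\ge n$ and $S_{m-\ell}\phi(f^\ell y)\ge m-K\ell\ge3m/4$. So at least $R(y)/(8K)$ levels above $y$ project into the set defining $\mld(\phi,\frac12,n)$. Hence $\bar q_{2n}\le\int_{\{R>2n\}}R\,d\mu_Y\le C\mld(\phi,\frac12,n)$.
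\end{proof}

The construction uses hyperbolic times \cite{ABV00} and a version of the nested sets of Pinheiro \cite{P11}; compare the nice sets of \cite{RL07}. Related inducing schemes appear in \cite{CS17,P18}. The new feature is \eqref{eq:star}.

\subsection{Unstable discs}

The exponents along $E^{cu}$ are positive, so there are $m\ge1$ and $\sigma>0$ such that the H\"older function
\[
a=m^{-1}\log\|(Df^m|E^{cu})^{-1}\|+2\sigma
\]
satisfies $\int a\,d\mu<-\sigma$. Write $S_k^-a=\sum_{j=1}^ka\circ f^{-j}$. Averaging over the $m$ ways of cutting an orbit into blocks of length $m$, we find $C_0\ge1$ such that
\begin{equation}\label{eq:Df}
\|Df^{-k}|E^{cu}_x\|\le C_0\exp\{S_k^-a(x)-2\sigma k\}\quad\text{for all $x\in X$, $k\ge0$.}
\end{equation}
Choose $r_0>0$ so that $a$ varies by at most $\sigma/2$ over distances up to $C_0e^\Lambda r_0$.

\begin{lemma}\label{lem:growth}
Let $W\subset X$ be an immersed $C^1$ manifold tangent to $E^{cu}$. Let $x\in W$, $N\ge0$ and $r\le r_0e^{-N}$. Suppose that $S_k^-a(x)\le N+\sigma k/2$ for $k\le n$, and that the closed ball of radius $C_0e^{N-\sigma n}r$ about $f^{-n}x$ in $f^{-n}W$ is compact. Then the closed ball of radius $r$ about $x$ in $W$ is compact, and on this ball
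\[
S_k^-a\le N+\sigma k,\qquad\|Df^{-k}|E^{cu}\|\le C_0e^{N-\sigma k}\qquad\text{for $k\le n$.}
\]
\end{lemma}

\begin{proof}
Suppose that the estimates hold for indices below $k$. Then for $j\le k$, the map $f^{-j}$ sends the ball to within $C_0e^\Lambda r_0$ of $f^{-j}x$. This gives the first estimate for $k$, and \eqref{eq:Df} gives the second. Finally, $f^{-n}$ maps the ball onto a closed subset of the given compact ball.
\end{proof}

The function $b=\sup_{k\ge0}S_k^-a$ is finite almost everywhere. For almost every $x$, the backward orbit returns infinitely often to a set where local unstable manifolds have uniform size. So if $b(x)\le N$, the conclusion of Lemma~\ref{lem:growth} holds for $W=W^u(x)$ and all $k$.

\subsection{Branches}

By the maximal ergodic theorem, the compact set
\[
H=\{x\in X:S_k^-a(x)\le-\sigma k\text{ for all }k\ge1\}
\]
has positive measure. Fix a nonperiodic point $x_0$ in the support of $\mu|_H$ for which (P3) and the preceding paragraph apply. Take a chart $x=(x^u,x^s)$ centred at $x_0$, with axes $E^{cu}_{x_0}$ and $E^s_{x_0}$. For a small $\delta>0$, put
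\[
X(t)=\{x\in X:|x^u|\le t\delta,\ |x^s|\le t\delta\}.
\]

A \emph{plaque} is a $cu$-disc which is the graph of a map from $\{|x^u|\le10\delta\}$ to $\{|x^s|\le2\delta\}$. Let $D\subset W^u(x_0)$ be the plaque through $x_0$, and let $D(t)=D\cap\{|x^u|\le t\delta\}$. For $x\in X(9)$, let $\gamma^s(x)$ be the local stable leaf through $x$, cut so as to be a graph over $\{|x^s|\le10\delta\}$. Let $\pi x$ be its intersection with $D$.

As $\delta\to0$, the slopes of all these graphs tend to zero, and the least $n_0\ge1$ with $f^{n_0}X(10)\cap X(10)\ne\emptyset$ tends to infinity. We take $\delta$ so small that all terms $o(\delta)$ below are less than $\delta/100$.

A pair $(z,n)$ with $n\ge1$ is \emph{admissible} if
\[
z\in X(7),\qquad f^nz\in X(1),\qquad S_k^-a(f^nz)\le0\quad\text{for }1\le k\le n.
\]
Let $(z,n)$ be admissible, let $\gamma$ be a plaque, and let $y=\gamma\cap\gamma^s(z)$. The orbits of $y$ and $z$ stay $O(\delta)$-close, and $d(f^ny,f^nz)=o(\delta)$. Apply Lemma~\ref{lem:growth} with $N=0$ and $r=C\delta$. It shows that $f^n\gamma$ contains a plaque $\gamma'$ through $f^ny$, and that
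\begin{equation}\label{eq:plaque}
S_k^-a\le\sigma k,\qquad\|Df^{-k}|E^{cu}\|\le C_0e^{-\sigma k}\qquad\text{on $\gamma'$, for $k\le n$.}
\end{equation}
The \emph{branch} of \emph{order} $n(g)=n$ defined by $(z,n)$ is
\[
g=\pi\circ f^{-n}\circ(\pi|\gamma')^{-1}\colon D(8)\to D(8).
\]
It is continuous and injective, its image has diameter $o(\delta)$, and $g(\pi f^nz)=\pi z$.

Call a continuous map $g\colon D(8)\to D(8)$ an \emph{$n$-lift} if $f^ng(u)\in\gamma^s(u)$ for all $u$. Branches of order $n$ are $n$-lifts. Two $n$-lifts whose images meet are equal. Indeed, they agree at some point because the discs $\gamma^s(u)$ are disjoint. The set where they agree is closed, and it is open because $f^nD$ is transverse to the stable leaves. In particular, the branch $g$ does not depend on $\gamma$.

\begin{lemma}\label{lem:suffix}
Let $g_0,g$ be branches of orders $j<n$ such that $g_0(D(5))$ meets $g(D(5))$. Then $g=g_0\circ g'$ for a branch $g'$ of order $n-j$.
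\end{lemma}

\begin{proof}
Construct both branches with $\gamma=D$, and let $\gamma_0\subset f^jD$ be the plaque belonging to $g_0$. Let $y$ lie in both sets. Then $f^jy,f^ny\in X(10)$, so $n-j\ge n_0$. By \eqref{eq:plaque}, the set $f^jg(D(8))$ is within distance $o(\delta)$ of $f^jy$ inside $f^jD$. Since $f^jy\in\gamma_0\cap\pi^{-1}D(5)$, this set lies in $\gamma_0$. Hence $g'=\pi\circ f^j\circ g$ takes values in $D(6)$, is an $(n-j)$-lift, and satisfies $g=g_0\circ g'$.

Suppose that $(z,n)$ defines $g$. The point $f^jz$ is at stable distance $o(\delta)$ from $f^j\pi z\in f^jg(D(8))$, so $(f^jz,n-j)$ is admissible. Its branch agrees with $g'$ at $\pi f^nz$, and therefore equals $g'$.
\end{proof}

\begin{lemma}\label{lem:nice}
There is a compact set $V$, with $D(2)\subset V\subset D(3)$, such that $g(V)\subset V$ for every branch $g$ with $g(V)\cap V\ne\emptyset$.
\end{lemma}

\begin{proof}
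Let $B$ be the interior of $D(4)$ in $D$. Put $U_k=\emptyset$ for $k<0$. For $k\ge0$, let $U_k$ be the union of $B$ and those sets $g(U_{k-n(g)})$ that meet $B$. The sets $U_k$ are open in $D$, increasing, and contained in $D(5)$.

We claim that each set $g(U_{k-n(g)})$ meeting $U_k$ is contained in $U_k$. Assume this for smaller $k$. Then, by Lemma~\ref{lem:suffix}, any two of the sets $g(U_{k-n(g)})$ are disjoint or nested. If one of them meets $B$, it lies in $U_k$ by definition. If it meets $U_k$ but not $B$, then it meets another which does meet $B$, and it must be the smaller of the two. This proves the claim.

Let $U=\bigcup_kU_k$. By the claim, each $g(U)$ meeting $U$ is contained in $U$. By Lemma~\ref{lem:suffix}, any two of the sets $g(U)$ are disjoint or nested. Define
\[
V=D(3)\setminus\bigcup\{g(U):g(U)\not\subset D(3)\}.
\]
This set is compact and contains $D(2)$. If $g(U)$ meets $V$, then $g(U)\subset D(3)$. It can neither contain a removed set nor be contained in one, so $g(U)\subset V$. Since $V\subset U$, the lemma follows.
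\end{proof}

By Lemmas~\ref{lem:suffix} and~\ref{lem:nice}, if two distinct sets $g(V)$ meet, then the one of higher order is contained in the other. For $y\in V$, let $R(y)\le\infty$ be the least order of a branch $g$ with $y\in g(V)$. Let $g_1,g_2,\dots$ be the branches attaining these minima. The compact sets $V_i=g_i(V)\subset V$ are pairwise disjoint, and $R=n(g_i)$ on $V_i$. Since $g(\pi f^nz)=\pi z$ and $\pi X(1)\subset V$,
\begin{equation}\label{eq:first}
\text{if $(z,n)$ is admissible and $\pi z\in V$, then $R(\pi z)\le n$.}
\end{equation}

\subsection{The observable and the tower}

\begin{lemma}\label{lem:phi}
There is a Lipschitz mean zero $\phi$ such that $S_\ell\phi(z)\ge\ell$ whenever $z\in X(7)$, $\pi z\in V$ and $0\le\ell<R(\pi z)$.
\end{lemma}

\begin{proof}
Let $H'=H\cap X(\frac12)$ and $\kappa=\mu(H')>0$. By the ergodic theorem, there is $L$ such that $w=(L^{-1}S_La+\sigma)^+$ has integral at most $\sigma\kappa/4$. Since $S_kw\ge S_ka+\sigma k-2L\|a\|_\infty$, there is $L'$ such that
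\begin{equation}\label{eq:w}
k>L'\ \text{ and }\ S_ka>0\quad\Longrightarrow\quad S_kw\ge\sigma k/2.
\end{equation}
The set $O=\{x\in X(1):S_k^-a(x)<0\text{ for }1\le k\le L'\}$ is a neighbourhood of $H'$ in $X$. Choose a continuous $v$ with $1_{H'}\le v\le1_O$.

Let $z,\ell$ be as in the statement. Suppose that $1\le n\le\ell$ and $f^nz\in O$. By \eqref{eq:first}, $(z,n)$ is not admissible, so $S_ka(f^{n-k}z)>0$ for some $k\in(L',n]$. Working from right to left, we cover all such $n$ by disjoint intervals $(n-k,n]$ of this kind. Then \eqref{eq:w} gives $\sum_{n=1}^\ell v(f^nz)\le(2/\sigma)S_\ell w(z)$.

The continuous function $2w/\sigma-v\circ f$ has integral at most $-\kappa/2$. Choose a Lipschitz function $\phi'$ above it with integral $-c<0$. Then $S_\ell\phi'(z)\ge0$, and $\phi=1+\phi'/c$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Consider the plaques on which \eqref{eq:plaque} holds for all $k$. This family contains $D$ and is preserved by each of the maps $\gamma\mapsto\gamma'$. It is compact in the $C^1$ topology, by the Arzel\`a--Ascoli theorem and continuity of $E^{cu}$. Let $\Gamma^u$ consist of the restrictions of these plaques to $\{|x^u|\le4\delta\}$.

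If two of the plaques meet, then all their points stay $O(\delta)$-close in backward time. Two distinct points of one stable disc separate in backward time to a distance independent of $\delta$. So plaques that meet have the same restriction, and the discs in $\Gamma^u$ are pairwise disjoint.

Let $\Gamma^s=\{\gamma^s(y):y\in V\}$. The two families define a compact set $Y$ with a product structure. Put $Y_i=Y\cap\pi^{-1}V_i$ and $R_i=n(g_i)$.

By (P3), Lebesgue almost every point of $V$ is generic for $\mu$. By Lemma~\ref{lem:phi}, $R$ is finite at such points. So by (P2), the $Y_i$ cover almost all of $Y\cap\gamma$ for each $\gamma\in\Gamma^u$. For $u\in V$, the map $f^{R_i}$ sends $\gamma^s(g_iu)$ into $\gamma^s(u)$, and sends $\gamma\cap\gamma^s(g_iu)$ to $\gamma'\cap\gamma^s(u)$. This proves (Y1).

Property (i) holds by construction. It implies (Y2) and (Y3), and also (Y4) because $\log J$ is H\"older. For (Y5), let $y,y'\in\gamma$, and let $T\ge s(y,y')$ be the time of their $s(y,y')$th return. We use the product formula in (P2). For $j\le T/2$, compare $f^jy$ with $f^jy'$, and likewise their holonomy images; the distances are at most $Ce^{-\sigma(T-j)}$. For $j>T/2$, compare each point with its holonomy image; the distances are at most $\lambda^j$. The total error is exponentially small in $T$, as required.

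Let $T_k$ be the time of the $k$th return. Lemma~\ref{lem:phi} gives $S_{T_k}\phi\ge T_k-Ck$, so $\limsup T_k/k\le C$ at generic points. By the ergodic theorem for the quotient Gibbs--Markov map, $R$ is integrable. Almost every point of $V$ is generic both for $\mu$ and for the SRB measure given by the tower, so these measures coincide. Property (ii) is Lemma~\ref{lem:phi}.

Finally, if $y\in Y$ and $1\le\ell<R(y)$, then $f^\ell y\notin H'$ by \eqref{eq:first}. Hence $\mu(H'\cap f^{-n}H')=0$ unless $\gcd\{R_i\}$ divides $n$. This proves (iii).
\end{proof}

We work with this tower from now on. We identify $\bar Y$ with $V\subset Y$, and regard functions on $X$ or on $\bar\Delta$ as functions on $\Delta$. Let $\bar\varphi\colon\bar\Delta\to\R$ be the conditional expectation of $\varphi$ given the projection $\Delta\to\bar\Delta$. For bounded $u\colon\bar\Delta\to\R$,
\begin{equation}\label{eq:dual}
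\int\varphi\,(u\circ f_\Delta^n)\,d\mu_\Delta=\int u\,\cL^n\bar\varphi\,d\mu_\Delta .
\end{equation}

\begin{lemma}\label{lem:bar}
$\|\bar\varphi\|_\theta\le C\|\varphi\|_\Lip$.
\end{lemma}

\begin{proof}
In the notation of (T1), put $\bar\varphi_k(y,\ell)=\sum_Zw_Z(y)\varphi(f^\ell F^ky_Z)$, summing over cylinders of length $k$. For fixed $Z$, the points $F^ky_Z\in\gamma^s(y)$ lie on one unstable disc. So $\|\bar\varphi_k\|_\theta\le C\|\varphi\|_\Lip$ by (T1) and (Y3). Since $\mu_Y$ is $F$-invariant and $d^s(F^kx,F^k\pi x)\le\lambda^k$, we have $|\int(\bar\varphi_k-\varphi)u\,d\mu_\Delta|\le\lambda^k\|\varphi\|_\Lip\|u\|_1$ for all $u$ on $\bar\Delta$. Hence $\bar\varphi_k\to\bar\varphi$ in $L^\infty$.
\end{proof}

\section{From Decay of Correlations to MLD and Tails}\label{sec:DC}

\subsection{Test functions}\label{sec:test}

For a Borel function $\psi$ on $X$, define
\[
|\psi|_s=\sup_{0<d^s(x,y)\le r_s}\frac{|\psi(x)-\psi(y)|}{d^s(x,y)},\qquad\|\psi\|_s=\sup|\psi|+|\psi|_s .
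\]
Then $|\psi\circ f|_s\le\lambda|\psi|_s$. Put $\rho_\varphi(n)=\sup\{\rho_{\varphi,\psi}(n):\|\psi\|_s\le1\}$.

We construct a particular stable partition, following \cite{LS82}. Cover $X$ by finitely many balls much smaller than $r_s$, and let $\cP$ be the partition of $X$ that they generate. The function $d_\cP(x)=\min\{1,d(x,X\setminus\cP(x))\}$ is $1$-Lipschitz. The measure of a ball is a differentiable function of the radius almost everywhere, so we can choose the radii such that
\begin{equation}\label{eq:bdry}
\mu(d_\cP<t)\le Ct\quad\text{for all }t>0.
\end{equation}

Near each element of $\cP$, fix a smooth disc transverse to the stable leaves. Let $\Sigma$ be the disjoint union of these discs, with Euclidean coordinates, and let $p\colon X\to\Sigma$ be the projection along local stable leaves. Thus $px=py$ if and only if $\cP(x)=\cP(y)$ and $d^s(x,y)\le r_s$. Let $\cG$ be the $\sigma$-algebra generated by $p$. The maps $p\circ f^j$, $j\ge0$, define a stable partition $\cW^*$, with $\sigma$-algebra $\cF_0^*\supset\cG$.

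\begin{lemma}\label{lem:test}
Let $\varphi$ be bounded and $k=\lfloor n/2\rfloor$.
\begin{enumerate}[\rm(a)]
\item For any stable partition,
\[
\rho_\varphi(n)\le\sup\{\rho_{\varphi,\psi}(n-k):\psi\in L^\infty(\cF_0),\ \|\psi\|_\infty\le1\}+C\lambda^k\|\varphi\|_\infty.
\]
\item If $\psi\in L^\infty(\cF_0^*)$ and $\|\psi\|_\infty\le1$, then $\rho_{\varphi,\psi}(n)\le3\rho_\varphi(n-k)+C\lambda^k\|\varphi\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\|\psi\|_s\le1$, then $\psi\circ f^k$ is within $C\lambda^k$ of $\E(\psi\circ f^k\mid\cF_0)$.

(b) Take a version of $\psi$ that is bounded by $1$ and constant on elements of $\cW^*$. Let
\[
\chi=\min\Big\{1,\ \inf_{j\ge0}\lambda^{-j-k}d_\cP\circ f^j\Big\}.
\]
Then $|\chi|_s\le\lambda^{-k}$, and $\mu(\chi<1)\le C\lambda^k$ by \eqref{eq:bdry}. Suppose that $d^s(x,y)\le r_s$ and $\cW^*(x)\ne\cW^*(y)$. Then $\cP(f^jx)\ne\cP(f^jy)$ for some $j\ge0$, so $\chi(x),\chi(y)\le\lambda^{-k}d^s(x,y)$. Hence $|\psi\chi|_s\le2\lambda^{-k}$ and $\|(\psi\chi)\circ f^k\|_s\le3$. Replacing $\psi$ by $\psi\chi$ gives the result.
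\end{proof}

For Lipschitz $\varphi$ we also have
\begin{equation}\label{eq:ii}
\|\varphi-\E(\varphi\mid f^n\cF_0^*)\|_\infty\le\lambda^n\|\varphi\|_\Lip .
\end{equation}
So Theorem~\ref{thm:mld} applies to $\varphi-\int\varphi\,d\mu$ whenever $\rho_\varphi\in\sE(\omega)$.

\subsection{Polynomial Case}

\begin{prop}\label{prop:pol}
Let $\phi$ be Lipschitz with mean zero and satisfy \eqref{eq:star}. If $\rho_\phi\in\sP(\beta)$, then $\bar q\in\sP(\beta)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:test}(b) and \eqref{eq:ii}, the bounded functions $\E(\phi\circ f^{-n}\mid\cF_0^*)$ and $\E(\phi\circ f^n\mid\cF_0^*)-\phi\circ f^n$ are $O(n^{-\beta})$ in $L^1$. Hence they are $O(n^{-\beta/t})$ in $L^t$ for all $t\ge1$. By \cite[Theorem~3.1(b)]{AMM26}, these bounds for one $t>\max\{2,2\beta\}$ imply $\mld(\phi,\frac12,n)\lesssim n^{-\beta}$. Now apply Corollary~\ref{cor:tail}.
\end{proof}

\subsection{Stretched Exponential Case}\label{sec:stretched}

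\begin{prop}\label{prop:str}
Let $\mu$ be mixing and $0<\omega<1$. Let $\phi$ be Lipschitz with mean zero and satisfy \eqref{eq:star}. If $\rho_\phi\in\sE(\omega)$, then $q\in\sE(\omega)$.
\end{prop}

We may assume that $q_n>0$ for all $n$. Put $\Xi(n)=1-\log q_n$ and $\zeta=\omega/2$. Theorem~\ref{thm:mld} and Corollary~\ref{cor:tail} give $q\in\sE(\omega/(1+\omega))$, so $\Xi(n)/n^\zeta\to\infty$. We can therefore regularise $\Xi$, in the manner of P\'olya peaks, by setting
\begin{equation}\label{eq:Psi}
\Psi(t)=\min_{m\ge1}\ \Xi(m)\max\{(t/m)^\omega,(t/m)^\zeta\},\quad t>0,
\end{equation}
and $\Psi(0)=0$. Then $0<\Psi(n)\le\Xi(n)$ for $n\ge1$, and
\begin{equation}\label{eq:scale}
K^\zeta\Psi(t)\le\Psi(Kt)\le K^\omega\Psi(t)\quad\text{for }K\ge1.
\end{equation}
In particular, $\Psi$ is subadditive and Proposition~\ref{prop:LD} applies. We will improve the bound $q_n\lesssim e^{-\Psi(n)}$, and then use the minimum in \eqref{eq:Psi} to conclude.

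\begin{lemma}\label{lem:renewal}
There is $\kappa>0$ such that $\|\cL^k\bar\phi(\cdot,0)\|_\infty\le Ce^{-2\kappa\Psi(k)}$ for all $k\ge0$.
\end{lemma}

\begin{proof}
We use the notation of (T3). For $c\ge0$, operator-valued power series form a Banach algebra with norm $\|\sum A_nz^n\|_{(c)}=\sum e^{c\Psi(n)}\|A_n\|$. Since $P(1)\Pi=\Pi$,
\[
B(z):=(I-P(z))(I-z\Pi)^{-1}=I-P(z)+z\,\frac{P(1)-P(z)}{1-z}\,\Pi .
\]
The $n$th coefficient is $O(q_{n-1})$, so $\|B\|_{(1/2)}<\infty$. By (T3), the inverse $B^{-1}=(I-z\Pi)T(z)$ has summable coefficients.

Choose a polynomial $Q$ with $\|I-QB\|_{(0)}<1$. By dominated convergence, $\|I-QB\|_{(c)}<1$ for some $c\in(0,\frac12]$. Hence $B^{-1}=(QB)^{-1}Q$ has finite $\|\cdot\|_{(c)}$ norm, and so does
\[
(1-z)T(z)=\big((1-z)I+z\Pi\big)B^{-1}(z).
\]
Summing the tail of its coefficients gives $\|T_n-T_\infty\|\le Ce^{-c\Psi(n)}$.

Decomposing at the first visit to the base, $\cL^k\bar\phi(\cdot,0)=\sum_{j=0}^kT_{k-j}b_j$, where
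\[
b_0=\bar\phi(\cdot,0),\qquad b_j=P\big(1_{\{R>j\}}\bar\phi(\cdot,R-j)\big)\quad\text{for }j\ge1.
\]
By (T1) and Lemma~\ref{lem:bar}, $\|b_j\|_\theta\le Cq_j$. Also $\sum_{j\ge0}T_\infty b_j=0$, since $\phi$ has mean zero. By subadditivity of $\Psi$,
\[
\|\cL^k\bar\phi(\cdot,0)\|_\infty\le C\sum_{j\le k}e^{-c\Psi(k-j)}q_j+C\sum_{j>k}q_j\le Ce^{-c\Psi(k)}.\qedhere
\]
\end{proof}

The next lemma says that a test function on $X$ cannot concentrate on the high levels of the tower. Call $\psi\colon X\to[0,1]$ \emph{$N$-flat} if $|\psi|_s\le\lambda^{N/2}$. Given such a $\psi$, define $u\colon\bar\Delta\to[0,1]$ by $u(y,\ell)=\psi(f^\ell y)$ for $y\in V$. Then $|u-\psi|\le\lambda^{N/2}$ on $\Delta$.

\begin{lemma}\label{lem:height}
There is $c>0$ such that for all large $N$ and all $N$-flat $\psi$,
\[
\int_{\{\ell\ge N\}}u\,d\mu_\Delta\le e^{-c\Psi(N)}\int u\,d\mu_\Delta+e^{-cN^\omega}.
\]
\end{lemma}

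\begin{proof}
Let $W(t)=\exp\{\kappa\Psi(\min\{t,N\})\}$ and $G=\sum_{t\ge1}W(t)\cL^t\bar\phi$. Then
\[
G(y,\ell)=\sum_{t=1}^\ell W(t)\bar\phi(y,\ell-t)+\sum_{k\ge1}W(\ell+k)\cL^k\bar\phi(y,0).
\]
Taking conditional expectations in \eqref{eq:star} gives $\sum_{t=j}^\ell\bar\phi(y,\ell-t)\ge\ell-j+1$ for $1\le j\le\ell$. As $W$ is positive and nondecreasing, summation by parts shows that the first sum is at least $\sum_{t=1}^\ell W(t)$. The second sum is $O(W(\ell))$, by Lemma~\ref{lem:renewal} and the inequality $W(\ell+k)\le W(\ell)e^{\kappa\Psi(k)}$.

By \eqref{eq:scale}, $\Psi(\ell+1)-\Psi(\ell)=O(\ell^{\omega-1})\to0$. Hence $W(\ell)^{-1}\sum_{t=1}^\ell W(t)\to\infty$ as $\ell\to\infty$, uniformly in $N$. It follows that $G(y,\ell)\ge W(\ell)-C$, with $C$ independent of $N$. Integrating against $u$,
\[
W(N)\int_{\{\ell\ge N\}}u\,d\mu_\Delta\le C\int u\,d\mu_\Delta+\sum_{t\ge1}W(t)|I_t|,\qquad I_t=\int u\,\cL^t\bar\phi\,d\mu_\Delta .
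\]
We estimate the terms in three ranges.
\begin{itemize}
\item For $t\le2^{-1/\zeta}N$, we have $|I_t|\le C\int u\,d\mu_\Delta$, and $W(t)\le W(N)^{1/2}$ by \eqref{eq:scale}.
\item For $2^{-1/\zeta}N<t\le N^{1/\zeta}$, we have $|I_t|\le2\rho_\phi(t)+C\lambda^{N/2}$ by \eqref{eq:dual}.
\item For $t>N^{1/\zeta}$, we have $|I_t|\le Ce^{-ct^\zeta}$ by (T2).
\end{itemize}
Dividing by $W(N)$ gives the bound $CNW(N)^{-1/2}\int u\,d\mu_\Delta+Ce^{-cN^\omega}$, and the lemma follows.
\end{proof}

Let $\xi=\min\{1,(4N^{-1}S_N\phi-1)^+\}$. This function vanishes where $S_N\phi\le N/4$ and equals $1$ where $S_N\phi\ge N/2$. For large $N$ we have $|\xi|_s\le1$.

\begin{lemma}\label{lem:block}
There is $c_0>0$ such that for all large $N$ and all $N$-flat $\psi$,
\[
\int\xi\,(\psi\circ f^{2N})\,d\mu\le e^{-c_0\Psi(N)}\int\psi\,d\mu+e^{-c_0N^\omega}.
\]
\end{lemma}

\begin{proof}
Lift to $\Delta$ and replace $\psi$ by $u$, at a cost of $\lambda^{N/2}$. Split the integral according to the level $j$ occupied at time $2N$. Lemma~\ref{lem:height} bounds the contribution of $j\ge N$.

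For $j<N$, the orbit is in the base at time $k=2N-j>N$. The set of points that are in the base at time $k$ is a disjoint union of cylinders $Z$. In the quotient, each $Z$ is mapped onto the base in $k$ steps with bounded distortion. Thus
\[
\int_Z(1_{\{\ell=j\}}u)\circ f_\Delta^{2N}\,d\mu_\Delta\le C\mu_\Delta(Z)\int_{\{\ell=j\}}u\,d\mu_\Delta .
\]
By Theorem~\ref{thm:structure}(i), $S_N\phi$ varies by at most a constant on each $Z$. So the cylinders meeting $\{\xi>0\}$ have total measure at most $\ld(\phi,\frac15,N)$. Sum over these cylinders and over $j<N$, and apply Proposition~\ref{prop:LD}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:str}]
Fix an integer $m$, and put $K=6m\lceil\sup|\phi|\rceil$ and $N=\lfloor n/K\rfloor$. If $R(y)>n$, then $S_{KN}\phi(y)\ge KN$ by \eqref{eq:star}. Hence $S_N\phi(f^{iN}y)\ge N/2$ for at least $3m$ indices $0\le i<K$. Among these, we can choose $i_1<\dots<i_m$ that are congruent modulo $3$.

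For large $N$, the function $\prod_{l\ge2}\xi\circ f^{(i_l-i_1-2)N}$ is $N$-flat, since its seminorm is at most $\sum_{j\ge1}\lambda^{jN}$. Apply Lemma~\ref{lem:block} $m$ times and sum over the choices of indices. We obtain
\[
q_n\le C2^K\big(e^{-c_0m\Psi(N)}+me^{-c_0N^\omega}\big).
\]
By \eqref{eq:scale}, $\Psi(N)\ge(2K)^{-\omega}\Psi(n)$. Since $\omega<1$, we can choose $m$ such that $c_0m(2K)^{-\omega}\ge3$. Then
\begin{equation}\label{eq:gain}
\Xi(n)\ge\min\{2\Psi(n),cn^\omega\}\quad\text{for all large }n.
\end{equation}

Now let $t>0$, and let $n$ attain the minimum in \eqref{eq:Psi}. By \eqref{eq:scale}, we have $\Psi(t)\le\Psi(n)\max\{(t/n)^\omega,(t/n)^\zeta\}$, which forces $\Psi(n)=\Xi(n)$. So \eqref{eq:gain} gives $\Xi(n)\ge cn^\omega$, after reducing $c$ to cover small $n$. Therefore $\Psi(t)\ge\Xi(n)(t/n)^\omega\ge ct^\omega$. Since $\Xi\ge\Psi$, we conclude that $q\in\sE(\omega)$.
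\end{proof}

\subsection{Exponential Case}

\begin{prop}\label{prop:exp}
Suppose that $\rho_\varphi(n)\le C\|\varphi\|_\Lip e^{-cn}$ for all Lipschitz $\varphi$ and $n\ge1$. Then $\mld(\varphi,\eps,\cdot)\in\sE(1)$ for all Lipschitz $\varphi$ and $\eps>0$. In particular, $q\in\sE(1)$.
\end{prop}

We will construct sets $G_0,G_1,\dots$ of rapidly decreasing measure, where $G_0$ records a short deviation. A visit to $G_k$ is very unlikely unless some $G_l$, $l>k$, is visited at a nearby time. A long deviation requires many visits to $G_0$, and a covering argument turns these into many well separated unlikely events.

By Lemma~\ref{lem:test}(b), there is $\tau>0$ such that
\begin{equation}\label{eq:DC}
\Big\|\E(g\circ f^{-t}\mid\cT)-\int g\,d\mu\Big\|_1\le C\|g\|_\Lip e^{-\tau t}
\end{equation}
for all Lipschitz $g$ and all $\sigma$-algebras $\cT\subset\cG$. By Theorem~\ref{thm:mld}, the large deviations of each Lipschitz observable lie in $\sE(\frac12)$. We call this the \emph{preliminary bound}.

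Define the \emph{depth} $h=\max\{b,-\log d_\cP\}$. It is finite almost everywhere.

\begin{lemma}\label{lem:depth}
There is $c_1\in(0,1)$ such that for all large $N$ and all $\cT\subset\cG$,
\[
\mu\big\{\mu(h>N\mid\cT)>2/N\big\}\le e^{-c_1N}.
\]
\end{lemma}

\begin{proof}
Choose a Lipschitz $a'\ge a$ with $\int a'\,d\mu<-\sigma$. Put $w_k=(L^{-1}S_La'+\sigma)^+$, where $L=\lceil\sqrt k\rceil$. These functions are uniformly bounded, and $\|w_k\|_\Lip\le Ce^{\Lambda\sqrt k}$. By the preliminary bound, $\int w_k\,d\mu\le k^{-4}$ for large $k$.

If $b(x)>N$, then $S_k^-a(x)>0$ for some $k\ge N/\|a\|_\infty$. As in \eqref{eq:w}, $S_k^-w_k(x)\ge\sigma k/2$. Discarding the first $ck$ terms of this sum, with $c$ small, gives
\[
1_{\{h>N\}}\le1_{\{d_\cP<e^{-N}\}}+\sum_{k\ge N/\|a\|_\infty}\ \sum_{ck\le j\le k}w_k\circ f^{-j}.
\]
The double sum has mean at most $1/N$ for large $N$. By \eqref{eq:DC} and \eqref{eq:bdry}, $(\mu(h>N\mid\cT)-1/N)^+$ is exponentially small in $L^1$. Apply Markov's inequality.
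\end{proof}

Let $\alpha$ be the H\"older exponent in (P1) and (P2). Cut $\Sigma$ into cubes $Q$ of side $e^{-2N/\alpha}$, and let $Q^*$ be the closed concentric cube of three times the side. We call $T=p^{-1}Q$ an \emph{$N$-tube} and write $T^*=p^{-1}Q^*$.

\begin{lemma}\label{lem:tube}
There is $C>0$ such that the following holds for all large $N$. Let $E\subset\{h\le N\}$ and $E^+$ be Borel sets such that
\[
x\in E,\quad y\in X,\quad d(x,y)\le e^{-N},\quad|h(x)-h(y)|\le1\quad\Longrightarrow\quad y\in E^+ .
\]
Let $T$ be an $N$-tube of positive measure with $\mu(h\le N\mid T)\ge\frac12$. Then
\[
\mu(E\mid\cG)\le C\mu(E^+\mid T)\quad\text{almost everywhere on }T^*.
\]
\end{lemma}

\begin{proof}
Write $|\cdot|$ for Lebesgue measure on $\Sigma$. We first show that for Borel sets $B,B'\subset Q^*$,
\begin{equation}\label{eq:spread}
|B'|\,\mu(E\cap p^{-1}B)\le C|B|\,\mu(E^+\cap p^{-1}B').
\end{equation}
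For typical $x\in E\cap T^*$, let $W_x$ be the closed ball of radius $r=r_1e^{-N}$ about $x$ in $W^u(x)$, where $r_1<r_0$ is a small constant. By Lemma~\ref{lem:growth}, $W_x$ is compact and $d(f^{-k}x,f^{-k}y)\le C_0r_1e^{-\sigma k}$ for $y\in W_x$ and $k\ge0$. Recall that $a$ and $\log J$ are H\"older, and that $d_\cP(x)\ge e^{-N}$. It follows that $W_x\subset\cP(x)$, that $|h-h(x)|\le1$ on $W_x$, and that the density in (P3) varies by a bounded factor on $W_x$. In particular, $W_x\subset E^+$.

Put $\gamma_x=W_x\cap T^*$. The inverse of $p|W_x$ is $\alpha$-H\"older, so $\gamma_x$ lies within leaf distance $Ce^{-2N}<r/4$ of $x$. By invariance of domain, $p(\gamma_x)$ is open in $Q^*$. It is also closed, so $p$ maps $\gamma_x$ homeomorphically onto $Q^*$. If $\gamma_x$ meets $\gamma_{x'}$, then $\gamma_{x'}\subset W_x$ and $\gamma_x\subset W_{x'}$, so the two sets are equal.

By inner regularity and Lusin's theorem, it suffices to prove \eqref{eq:spread} when $E\cap T^*$ is a compact set of typical points on which $W_x$ varies continuously. The sets $\gamma_x$ then form a measurable partition of a compact set $E'$, with $E\cap T^*\subset E'\subset E^+$. By (P2) and (P3), each conditional measure projects under $p$ to a measure comparable to normalised Lebesgue measure on $Q^*$. Therefore
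\[
\mu(E\cap p^{-1}B)\le C\mu(E')\frac{|B|}{|Q^*|},\qquad\mu(E^+\cap p^{-1}B')\ge C^{-1}\mu(E')\frac{|B'|}{|Q^*|},
\]
which gives \eqref{eq:spread}.

Apply \eqref{eq:spread} with $B'=Q$. Then apply it to the sets $\{h\le N\}$ and $X$, with the roles of $B$ and $Q$ exchanged. This gives
\[
\mu(E\cap p^{-1}B)\le C\frac{|B|}{|Q|}\mu(E^+\cap T),\qquad\frac{|B|}{|Q|}\,\frac{\mu(T)}2\le C\mu(p^{-1}B).
\]
Hence $\mu(E\cap p^{-1}B)\le C\mu(E^+\mid T)\,\mu(p^{-1}B)$ for all Borel $B\subset Q^*$, as required.
\end{proof}

Fix a Lipschitz mean zero $\varphi$ with $|\varphi|\le1$, and fix $\eps>0$. Put $A=3/\alpha^2$, and choose integers $A'$ and $K$ such that
\[
\tau A'\ge A+2,\qquad\lambda^{A'}\le e^{-(A+3)},\qquad K\ge A+\Lambda A'+2A'\|a\|_\infty+2 .
\]
For a large integer $N_0$, define
\[
N_k=K^kN_0,\qquad t_k=A'N_k,\qquad\delta_0=N_0^{-2},\qquad\delta_{k+1}=e^{-c_1N_k/2}.
\]
Note that $\delta_k\ge e^{-N_k}$. Below, the constants $C$ do not depend on $k$ or $N_0$.

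We construct inductively functions $g_k\colon X\to[0,1]$ such that
\begin{equation}\label{eq:gk}
\|g_k\|_\Lip\le e^{AN_k},\qquad\int g_k\,d\mu\le\delta_k,
\end{equation}
and we put $G_k=\{g_k=1\}$. Start with $L=\lceil\sqrt{N_0}\rceil$ and
\[
g_0=\min\big\{1,\big(2(\eps L)^{-1}|S_L\varphi|-1\big)^+\big\},\qquad\text{so that}\qquad G_0=\{|S_L\varphi|\ge\eps L\}.
\]
By the preliminary bound, $g_0$ satisfies \eqref{eq:gk} if $N_0$ is large.

Given $g_k$, call an $N_{k+1}$-tube $T$ \emph{good} if $\mu(T)>0$ and
\[
\mu(h>N_k-1\mid T)\le3/N_k,\qquad\E(g_k\circ f^{-t_k}\mid T)\le2\delta_k .
\]
Let $\Omega$ be the set of points that lie in a good tube and have $d_\cP\ge3e^{-N_k}$. By Lemma~\ref{lem:depth}, \eqref{eq:DC} with Markov's inequality, and \eqref{eq:bdry},
\[
\mu(X\setminus\Omega)\le e^{-c_1(N_k-1)}+Ce^{AN_k-\tau t_k}\delta_k^{-1}+Ce^{-N_k}\le\delta_{k+1}.
\]
So $g_{k+1}=\min\{1,\frac12e^{AN_{k+1}}d(\cdot,\Omega)\}$ satisfies \eqref{eq:gk}.

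Let $U_{k+1}\in\cG$ be the union of the sets $T^*$ over all good $N_{k+1}$-tubes. A point outside $G_{k+1}$ is within $2e^{-AN_{k+1}}$ of $\Omega$, and $p$ is $\alpha$-H\"older on each element of $\cP$. Hence
\begin{equation}\label{eq:outside}
X\setminus G_{k+1}\subset U_{k+1}\cap\{d_\cP\ge2e^{-N_k}\}.
\end{equation}
Let $E_k=\{h\le N_{k+1},\ g_k\circ f^{-t_k}\ge\frac12\}$. Lemma~\ref{lem:tube} gives, almost everywhere on $U_{k+1}$,
\begin{equation}\label{eq:cond}
\mu(N_k<h\le N_{k+1}\mid\cG)\le C/N_k,\qquad\mu(E_k\mid\cG)\le C\delta_k .
\end{equation}
For the first estimate we take $E^+=\{h>N_k-1\}$. For the second we take $E^+=\{g_k\circ f^{-t_k}\ge\frac14\}$, which is allowed because $e^{AN_k+\Lambda t_k-N_{k+1}}\le\frac14$. Summing the first estimate over the indices from $k$ onwards,
\begin{equation}\label{eq:half}
\mu(h\le N_k\mid\cG)\ge\tfrac12\quad\text{almost everywhere on }Z_k=\textstyle\bigcap_{l>k}U_l .
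\end{equation}

Say that $x$ has a \emph{peak} $(j,k)$ if $f^jx\in G_k$ and neither of the points $f^{j\pm t_k}x$ lies in $\bigcup_{l>k}G_l$. The \emph{interval} of $(j,k)$ is $[j-2t_k,j+2t_k]$.

\begin{lemma}\label{lem:peaks}
If $(j_1,k_1),\dots,(j_m,k_m)$ have pairwise disjoint intervals, then the set of points having all these peaks has measure at most $\prod_{i=1}^m(C\delta_{k_i})$.
\end{lemma}

\begin{proof}
Let $v_k=1_{Z_k}\min\{1,(e^{N_k}d_\cP-1)^+\}$. By \eqref{eq:outside}, $v_k=1$ outside $\bigcup_{l>k}G_l$. Also $|v_k|_s\le e^{N_k}$. Indeed, if $d^s(x,y)\le r_s$, then either $px=py$, or both $d_\cP(x)$ and $d_\cP(y)$ are at most $d(x,y)$. Put
\[
\xi_k'=\big((2g_k-1)^+\circ f^{t_k}\big)\,(v_k\circ f^{2t_k}),\qquad\xi_k=v_k\xi_k'+\delta_k .
\]
At a peak $(j,k)$ we have $\xi_k(f^{j-t_k}x)\ge1$. By the choice of $A'$,
\[
|\xi_k'|_s\le3e^{-3N_k}\le\delta_k,\qquad|\log\xi_k|_s\le2e^{2N_k}.
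\]

We claim that for every bounded $\psi>0$ with $|\log\psi|_s\le1$,
\begin{equation}\label{eq:one}
\int\xi_k\,(\psi\circ f^{2t_k})\,d\mu\le C\delta_k\int\psi\,d\mu .
\end{equation}
The function $\psi'=(\xi_k'+\delta_k)(\psi\circ f^{2t_k})$ has $|\log\psi'|_s\le2$. So $\psi$ and $\psi'$ vary by a bounded factor on the fibres of $p$, and each is comparable to its conditional expectation given $\cG$. By \eqref{eq:half},
\[
\int v_k\psi'\,d\mu\le2\int\mu(h\le N_k\mid\cG)\,\psi'\,d\mu\le C\int_{\{h\le N_k\}}\psi'\,d\mu .
\]
Suppose that $h(x)\le N_k$ and $\xi_k'(x)>0$, and put $x'=f^{2t_k}x$. Then $b(x')\le N_k+2t_k\|a\|_\infty\le N_{k+1}$. Moreover $v_k(x')>0$ and $g_k(f^{-t_k}x')>\frac12$. Thus $x'\in E_k\cap U_{k+1}$, and \eqref{eq:cond} gives
\[
\int_{\{h\le N_k\}}\psi'\,d\mu\le\int_{E_k\cap U_{k+1}}\psi\,d\mu+\delta_k\int\psi\,d\mu\le C\delta_k\int\psi\,d\mu .
\]
Since $\xi_k(\psi\circ f^{2t_k})\le v_k\psi'+\delta_k\,\psi\circ f^{2t_k}$, this proves \eqref{eq:one}.

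Order the peaks so that $j_1<\dots<j_m$. Put $n_i=(j_i-t_{k_i})-(j_1+t_{k_1})$ and $\psi=\prod_{i\ge2}\xi_{k_i}\circ f^{n_i}$. The intervals are disjoint, so $n_i\ge t_{k_i}+i-1$ for $i\ge2$. Hence
\[
|\log\psi|_s\le\sum_{i\ge2}2e^{2N_{k_i}}e^{-3N_{k_i}}\lambda^{i-1}\le1 .
\]
By \eqref{eq:one} and induction on $m$, we get $\int\prod_i\xi_{k_i}\circ f^{j_i-t_{k_i}}\,d\mu\le\prod_i(C\delta_{k_i})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
Let $n$ be large, and let $k_*$ be the largest index with $t_{k_*}\le n$. Then $N_{k_*}>n/(A'K)$. Discard the points that visit $\bigcup_{l>k_*}G_l$ at some time in $[-2n,3n]$. They have measure at most $6n\sum_{l>k_*}\delta_l$, which is exponentially small in $n$.

Let $x$ be a remaining point with $|S_n\varphi(x)|>3\eps n$. Since $|S_n\varphi-S_n(L^{-1}S_L\varphi)|\le2L$, the orbit of $x$ visits $G_0$ at least $\eps n$ times in $[0,n)$.

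Start at one of these visits. If a visit to $G_k$ at time $j$ is not a peak, move to a visit to some $G_l$, $l>k$, at time $j\pm t_k$, and repeat. Since $\sum_{l<k}t_l\le t_k$, the times stay in $[-2n,3n]$ and the indices stay at most $k_*$. The process therefore stops at a peak $(j,k)$, with $j$ within $t_k$ of the starting time.

So the intervals of the peaks with $j\in[-n,2n]$ cover at least $\eps n$ integers. A finite family of intervals has a disjoint subfamily covering at least half of its union. Hence $x$ has peaks $(j_i,k_i)$ with disjoint intervals, $j_i\in[-n,2n]$, and $\sum_it_{k_i}\ge\eps n/10$. For such a family, $1\le e^{-\eps n/(10t_0)}\prod_i\exp(K^{k_i})$.

A family is specified by choosing at most one index $k$ for each $j\in[-n,2n]$. By Lemma~\ref{lem:peaks}, the set of such $x$ has measure at most
\[
e^{-\eps n/(10t_0)}(1+s_0)^{3n+1},\qquad\text{where}\quad s_0=C\sum_{k\ge0}\exp(K^k)\,\delta_k=O(N_0^{-2}).
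\]
As $t_0=A'N_0$, we can fix $N_0$ so large that $3s_0\le\eps/(20t_0)$. Then $\ld(\varphi,3\eps,n)$ decays exponentially, and so does $\mld(\varphi,3\eps,n)$. The bound on $q$ follows from Corollary~\ref{cor:tail}.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:young}]
By Lemma~\ref{lem:test}, condition (a) is equivalent to
\begin{equation}\label{eq:a}
\rho_\varphi(n)\le\|\varphi\|_\Lip\,r(n)\quad\text{for some $r\in\sR$ and all Lipschitz $\varphi$.}
\end{equation}

(a)$\Rightarrow$(c). Lipschitz functions are dense in $L^2$, so \eqref{eq:a} implies mixing. By Propositions~\ref{prop:pol}, \ref{prop:str} and~\ref{prop:exp}, the tower of Theorem~\ref{thm:structure} has $\bar q\in\sR$.

(c)$\Rightarrow$(b). By uniform approximation, it suffices to treat H\"older observables. For $\sR=\sE(\omega)$, apply Theorem~\ref{thm:tower}. For $\sR=\sP(\beta)$, apply \cite[Theorem~C(b)]{AMM26}, which gives $\mld(\varphi,\eps,n)\lesssim n^{-\beta}$ for any two-sided tower with $q_n\lesssim n^{-(\beta+1)}$.

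(b)$\Rightarrow$(c). Apply Corollary~\ref{cor:tail}. Neither this estimate nor the previous one uses mixing.

(b)$\Rightarrow$(a). The tower of Theorem~\ref{thm:structure} is aperiodic and has $\bar q\in\sR$. If $\|\psi\|_s\le1$ and $k=\lfloor n/2\rfloor$, then $\psi\circ f^k$ is within $\lambda^k$ of a function on $\bar\Delta$ bounded by $1$. So \eqref{eq:a} follows from \eqref{eq:dual}, Lemma~\ref{lem:bar} and (T2).
\end{proof}

\section{Examples and Noninvertible Maps}\label{sec:ex}

\begin{example}[Optimality in Theorem~\ref{thm:mld}]\label{ex:sharp}
Cut $\Z$ into intervals by a stationary renewal process, in which an interval has type $k\ge1$ with probability proportional to $e^{-2k^\omega}$. An interval of type $k$ consists of $\lceil k^\omega\rceil$ blocks of length $k$. Give each block an independent fair sign.

Record at each site the type, the position in the interval and the sign. This is a mixing stationary Markov chain. Let $f$ be the shift, let $\varphi$ be the sign at $0$, and let $\cF_0$ be generated by the nonnegative coordinates.

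Condition (ii) is trivial. By symmetry under a change of sign of the block containing $0$, only configurations with $0$ and $n$ in the same block contribute to $\rho_{\varphi,\psi}(n)$. They have probability at most $C\sum_{k>n}k^2e^{-2k^\omega}\lesssim e^{-n^\omega}$, so (i) holds.

Now let $k=\lceil n^{1/(1+\omega)}\rceil$. With probability at least $ce^{-2k^\omega}2^{-k^\omega}$, an interval of type $k$ starts at $0$ and all its signs are positive. In that case $S_n\varphi=n$. Hence
\[
\mld(\varphi,\tfrac12,n)\ge\ld(\varphi,\tfrac12,n)\ge c\exp\{-Cn^{\omega/(1+\omega)}\}.
\]
\end{example}

Finally, we pass to noninvertible maps by the usual solenoid construction.

\begin{cor}\label{cor:local}
Let $f_0$ be a $C^{1+\eta}$ local diffeomorphism of a closed manifold $M_0$. Let $\mu_0$ be an ergodic absolutely continuous invariant probability measure with all Lyapunov exponents positive. Suppose that $\rho_{\varphi,\psi}(n)\le\|\varphi\|_\Lip\|\psi\|_\infty r(n)$ for all Lipschitz $\varphi$ and bounded $\psi$, where $r$ lies in a rate class $\sR$.

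Then $(f_0,\mu_0)$ is modelled by a one-sided Young tower with $\bar q\in\sR$, whose base is a compact set with nonempty interior. Moreover, $\mld(\varphi,\eps,\cdot)\in\sR$ for all continuous $\varphi$ and $\eps>0$.
\end{cor}

\begin{proof}
Embed $M_0$ in a Euclidean space, and let $B$ be a large ball there. For small $t>0$, the map $f(x,v)=(f_0x,x+tv)$ embeds $M_0\times B$ in its interior. Its attractor $X$ is partially hyperbolic, with local stable leaves in the fibres of the projection $\mathrm{pr}$ to $M_0$. The system $f|X$ is the natural extension of $f_0$.

The lift $\mu$ of $\mu_0$ is mixing, and its exponents along $E^{cu}$ are those of $\mu_0$. By Rokhlin's inequality, its entropy is at least $\int\log|\det Df_0|\,d\mu_0$, and Ruelle's inequality gives equality. So $\mu$ is an SRB measure \cite{LY85,B22}, and (PH) holds.

Suppose that $\varphi=\varphi_0\circ\mathrm{pr}\circ f^{-j}$, with $\varphi_0$ Lipschitz and $j\ge0$. Apply Lemma~\ref{lem:test}(a) to the partition into fibres. It gives $\rho_\varphi(n)\le\|\varphi_0\|_\Lip\,r'(n)$, with $r'\in\sR$ independent of $j$. Any $\varphi$ on $M_0\times B$ with $\|\varphi\|_\Lip\le1$ is within $C\lambda^j$ of such a function on $X$: take $\varphi_0(x)=\varphi(f^j(x,0))$, which has $\|\varphi_0\|_\Lip\le Ce^{Cj}$.

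If $\sR=\sE(1)$, take $j=\lfloor cn\rfloor$ with $c$ small. This verifies the hypothesis of Proposition~\ref{prop:exp}. Otherwise, approximate $2\phi$ uniformly within $1$ by a mean zero function of the above form. This function satisfies \eqref{eq:star}, so Proposition~\ref{prop:pol} or~\ref{prop:str} applies to it.

In all cases $\bar q\in\sR$, and Theorem~\ref{thm:young} gives the MLD estimate. The projection $\mathrm{pr}$ is a diffeomorphism on $D$ and is constant on stable discs. It therefore carries $\bar F$ to a Gibbs--Markov map $f_0^R$ on $\mathrm{pr}(V)$.
\end{proof}

\appendix
\section{Background material}\label{sec:app}

\subsection{Young towers}

We use the definition in \cite[Appendix~A]{AMM26}. A \emph{Young structure} is a compact set $Y=(\bigcup\Gamma^s)\cap(\bigcup\Gamma^u)$. Here $\Gamma^s$ and $\Gamma^u$ are compact continuous families of disjoint $C^1$ discs of complementary dimensions, and each stable disc meets each unstable disc exactly once. Each $\gamma\in\Gamma^u$ meets $Y$ in a set of positive Lebesgue measure $m_\gamma$. An $s$-subset or a $u$-subset is obtained by shrinking $\Gamma^s$ or $\Gamma^u$ respectively. The following are required, for some $\theta\in(0,1)$.
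\begin{itemize}
\item[(Y1)] Disjoint $s$-subsets $Y_i$ cover $m_\gamma$-almost all of each $Y\cap\gamma$. Each $f^{R_i}Y_i$ is a $u$-subset. For $y\in Y_i$, the map $f^{R_i}$ sends $\gamma^s(y)$ into $\gamma^s(f^{R_i}y)$, and the image of $\gamma^u(y)$ contains $\gamma^u(f^{R_i}y)$.
\end{itemize}
Put $R=R_i$ and $F=f^{R_i}$ on $Y_i$. Let $s(y,y')$ be the first $n\ge0$ for which $F^ny$ and $F^ny'$ lie in different sets $Y_i$. In (Y2)--(Y4), $y,y'\in Y_i$, $n\ge0$ and $j\le R_i$.
\begin{itemize}
\item[(Y2)] On a stable disc, $d(F^ny,F^ny')\le C\theta^n$ and $d(f^jy,f^jy')\le Cd(y,y')$.
\item[(Y3)] On an unstable disc, $d(F^ny,F^ny')\le C\theta^{s(y,y')-n}$ and $d(f^jy,f^jy')\le Cd(Fy,Fy')$.
\item[(Y4)] On an unstable disc, the logarithms of the Jacobian of $F$ at $y$ and $y'$ differ by at most $C\theta^{s(Fy,Fy')}$.
\item[(Y5)] Stable holonomies between unstable discs are absolutely continuous. The logarithms of their Jacobians are uniformly bounded and vary by at most $C\theta^{s(y,y')}$.
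\end{itemize}
The return time $R$ is assumed integrable. The tower $\Delta=\{(y,\ell):0\le\ell<R(y)\}$ carries the tower map $f_\Delta$ and an invariant probability measure $\mu_\Delta$, built from the SRB measure $\mu_Y$ of $F$. It \emph{models} $(f,\mu)$ if $(y,\ell)\mapsto f^\ell y$ sends $\mu_\Delta$ to $\mu$. It is \emph{aperiodic} if $\gcd\{R_i\}=1$.

Collapsing stable discs gives $\bar F\colon\bar Y\to\bar Y$ and the quotient tower $\bar\Delta$. Their transfer operators with respect to the invariant measures are $P$ and $\cL$. We write $\|\cdot\|_\theta$ for the Lipschitz norm, on $\bar Y$ or levelwise on $\bar\Delta$, for the metric $\theta^{s(y,y')}$.
\begin{itemize}
\item[(T1)] The map $\bar F$ is a full-branch Gibbs--Markov map, and $\mu_Y(R>n)$ is comparable to $m_\gamma(R>n)$. The operator $P$ has a spectral gap for $\|\cdot\|_\theta$. We have $P^kv(y)=\sum_Zw_Z(y)v(y_Z)$, where $Z$ runs over cylinders of length $k$ and $y_Z$ is the preimage of $y$ in $Z$. The weights satisfy $\|w_Z\|_\theta\le C\mu_Y(Z)$. See \cite{Y98,KKM19}.
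\item[(T2)] If the tower is aperiodic and $\bar q\in\sR$, then there is $r\in\sR$ such that $\|\cL^nv-\int v\|_1\le\|v\|_\theta\,r(n)$ for all $v$. See \cite{Y99} and \cite[Theorem~2.7]{KKM19}.
\item[(T3)] Let $P_nv=P(1_{\{R=n\}}v)$, $T_n=1_{\bar Y}\cL^n1_{\bar Y}$ and $\Pi v=\int v\,d\mu_Y$, acting on Lipschitz functions on $\bar Y$. Then $\|P_n\|\le C\mu_Y(R=n)$, and the generating functions satisfy $T(z)=(I-P(z))^{-1}$. If the tower is aperiodic and $q_n\lesssim n^{-3}$, then $\|T_n-T_\infty\|\lesssim n^{-2}$, where $T_\infty=\Pi/\int R\,d\mu_Y$. See \cite{S02,G04}.
\end{itemize}

\subsection{Partial hyperbolicity}

Assume (PH), and put $J=|\det Df|E^{cu}|$. A \emph{$cu$-disc} is a $C^1$ disc contained in $X$ whose tangent space at each point is $E^{cu}$. The following hold for some $\alpha\in(0,1]$, with uniform constants. See \cite{A20,BP74,PSW97} for (P1) and (P2), and \cite{BP07,LY85} for (P3).
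\begin{itemize}
\item[(P1)] The bundle $E^{cu}$ is $\alpha$-H\"older. Local stable leaves depend continuously on $x\in X$ in the $C^1$ topology, and projection along them to a nearby transversal is $\alpha$-H\"older.
\item[(P2)] Consider the local stable holonomy $\Theta$ from a small $cu$-disc to another $cu$-disc, or to a fixed smooth transversal. It is injective, has an $\alpha$-H\"older inverse, and is absolutely continuous with Jacobian bounded above and below. Between $cu$-discs, the Jacobian is $\prod_{j\ge0}J(f^jx)/J(f^j\Theta x)$.
\item[(P3)] For $\mu$-almost every $x$, the Pesin unstable manifold $W^u(x)$ lies in $X$ and is tangent to $E^{cu}$, and Lebesgue almost every point of it is generic for $\mu$. The conditional measures of $\mu$ on pieces of unstable manifolds have densities proportional to $y\mapsto\prod_{j\ge1}J(f^{-j}x)/J(f^{-j}y)$.
\end{itemize}

\end{document}
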